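\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\noindent\textbf{\textit{#1.}}}
\newcommand{\cqfd}{\hfill$\blacksquare$\medskip}

\title{\bf Fractional operators with Morrey--Campanato drift:\\ H\"older regularity from one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chamorro and Menozzi on H\"older regularity for transport-diffusion equations with a L\'evy operator of order $\alpha$ and a divergence free drift in a critical Morrey--Campanato space. The proof is a single differential inequality for a weighted $W^{\gamma,p}$ seminorm with $p$ large. It treats all $0<\alpha<2$ at once and needs no lower bound on the integrability index of the drift. Every H\"older exponent $\gamma<1$ is reached for small drifts, and an example shows that no exponent is valid for all drifts.

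\medskip\noindent\textbf{Keywords:} L\'evy-type operators, Morrey--Campanato spaces, H\"older regularity, finite differences.
\end{abstract}

\section{Introduction and Main Results}

This article concerns the Cauchy problem
\begin{equation}\label{Eq}
\partial_t\theta-\nabla\cdot(v\,\theta)+\L\theta=0 \quad\text{in } [0,T]\times\R^n,\qquad \theta(0,\cdot)=\theta_0\in L^\infty(\R^n),
\end{equation}
where $n\ge2$, the drift $v$ is divergence free, and
\[
\L f(x)=\mathrm{v.p.}\int_{\R^n}\big[f(x)-f(x+z)\big]\pi(z)\,dz .
\]
It is the linear model for the dissipative quasi-geostrophic equation. If $\L$ has order $\alpha$ and $v$ oscillates by $r^{1-\alpha}$ on balls of radius $r$, then transport and diffusion have the same strength at all scales, and a large drift is not a perturbation.

Several methods give H\"older continuity in this situation. De Giorgi's method was used by Caffarelli and Vasseur \cite{CV} for $\alpha=1$, by Constantin and Wu \cite{CW} for $\alpha<1$, and by Delgadino and Smith \cite{DS} for $\alpha>1$ with drifts that may be distributions; see \cite{NNSW} for local estimates. Maekawa and Miura \cite{MM} followed Nash's method. Silvestre \cite{S} proved a decay of oscillation for H\"older or bounded drifts, with no condition on the divergence. Kiselev and Nazarov \cite{KN} argued by duality, and Chamorro and Menozzi \cite{CM} developed that approach, through molecular Hardy spaces, under the two hypotheses below.

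We write $\av f_r(x)$ for the mean of $f$ over the ball $B(x,r)$.

\begin{itemize}
\item[\textbf{[ND]}] The function $\pi$ is even and, for some $0<\delta\le\alpha<2$ and $0<c_1\le c_2$,
\[
c_1|z|^{-n-\alpha}\le\pi(z)\le c_2|z|^{-n-\alpha}\ \text{ if } |z|\le1,\qquad 0\le\pi(z)\le c_2|z|^{-n-\delta}\ \text{ if } |z|>1 .
\]
\item[\textbf{[MC]}] The drift is divergence free and $\mu:=\|v\|_{L^\infty([0,T],M^{q,a})}<\infty$, where $1\le q<\infty$, $a\ge0$, $\frac{a-n}{q}=1-\alpha$, and
\[
\|f\|_{M^{q,a}}=\sup_{x,\ 0<r<1}\Big(\frac1{r^{a}}\int_{B(x,r)}|f-\av f_r(x)|^q\Big)^{1/q}+\sup_{x,\ r\ge1}\Big(\frac1{r^{a}}\int_{B(x,r)}|f|^q\Big)^{1/q}.
\]
\end{itemize}

\subsection*{Presentation of the results}

As in \cite{CM}, a \emph{solution} of \eqref{Eq} is a weak solution obtained by mollifying the drift and adding a vanishing viscosity (Section \ref{SecVisc}). For $q\ge2$, which includes all the cases of the regularity theorem of \cite{CM}, it is also the only bounded weak solution with locally finite energy (Proposition \ref{PropUniq}). Uniqueness among all bounded weak solutions is asserted in \cite[Theorem 1]{CM}; we neither use nor prove that assertion.

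\begin{Theorem}[H\"older property of the solution]\label{ThMain}
Assume \textbf{[ND]} and \textbf{[MC]}. Let $\theta$ be a solution of \eqref{Eq} and let $0<T_0<T$. The estimate
\begin{equation}\label{Holder}
\sup_{T_0\le t\le T}\|\theta(t,\cdot)\|_{\mathcal C^\gamma(\R^n)}\le K\|\theta_0\|_{L^\infty}
\end{equation}
holds in each of the following cases:
\begin{itemize}
\item the drift is arbitrary and $0<\gamma\le c\,(1+\mu)^{-2}$;
\item the exponent $\gamma\in(0,1)$ is arbitrary and $\mu\le c\,(1-\gamma)$.
\end{itemize}
Here $c>0$ depends only on $n,\alpha,\delta,c_1,c_2$, while $K$ depends also on $\gamma,\mu,T_0,T$.
\end{Theorem}

The main theorem of \cite{CM} (Theorem 2 of the arXiv version) states that $\theta(t,\cdot)\in\mathcal C^\gamma$ for $T_0<t<T$ in two regimes:
\begin{equation}\label{Ranges}
0<\gamma<\delta<\alpha<1,\quad q>\tfrac n{\alpha-\gamma};\qquad\text{or}\qquad 1<\delta<\alpha<2,\quad 0<\gamma<2-\alpha,\quad q>\tfrac n{1-\gamma}.
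\end{equation}
The statement does not quantify $\gamma$. Read as ``for some $\gamma$ satisfying \eqref{Ranges}'', it follows from the first case of Theorem \ref{ThMain}, since the conditions \eqref{Ranges} persist when $\gamma$ decreases. Read as ``for every $\gamma$ satisfying \eqref{Ranges}'', it follows from the second case when the drift is small, and \emph{it is false for large drifts}, in both regimes:

\begin{Theorem}[No exponent is valid for all drifts]\label{ThEx}
Let $\pi(z)=|z|^{-n-\alpha}$ with $0<\alpha<2$, and let $0<\gamma<1$ and $T>0$. There are a datum $\theta_0\in\mathcal C_0^\infty(\R^n)$ and a time independent drift, satisfying \textbf{[MC]} for every $q\ge1$ with $a=n+q(1-\alpha)>0$, such that $\theta(t,\cdot)\notin\mathcal C^\gamma(\R^n)$ for all $0<t\le T$.
\end{Theorem}

This kernel satisfies \textbf{[ND]} for every $\delta\le\alpha$. Moreover, for each $\gamma$ in \eqref{Ranges} there is an admissible $q$ with $a>0$: when $\alpha>1$, take $\frac n{1-\gamma}<q<\frac n{\alpha-1}$.

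To prove Theorem \ref{ThMain} we differentiate in time the quantity
\[
\iint|\theta(t,x+h)-\theta(t,x)|^p\,|h|^{-m}\rho(x)\,dx\,dh,\qquad m=2n+\gamma p,
\]
where $\rho$ is an integrable weight. After an integration by parts, the cost of the drift depends on $m\mu$ but not otherwise on $p$. The gain from the diffusion is proportional to $(1-\gamma)p$. Hence, if $m$ is fixed and $p$ is large, the diffusion dominates whatever the size of the drift. There is no iteration in scale or in time, no duality, and no change of frame along the flow.

The equation for the increments, and the idea of offsetting a large drift by a small exponent, come from the maximum principles of Constantin, Tarfulea and Vicol \cite{CTV}; see also \cite{KNV,CoV,CZV}. Those works take a supremum in $(x,h)$, which calls for pointwise information on the increments of $v$. We integrate instead, as is done for transport equations in \cite{BJ}, so that averages of $v$ suffice. What the supremum provided is recovered from the factor $p$ in Lemma \ref{LemDiss}, whose proof uses the doubling identity behind Marchaud's inequality. The drift is absorbed by an elementary trace inequality of Adams type \cite{Ad}; an absorption of this kind also appears in \cite{DS}. The example in Theorem \ref{ThEx} adapts to the critical scaling the hyperbolic flows and odd barriers of Silvestre, Vicol and Zlato\v s \cite{SVZ}.

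Section \ref{SecVisc} describes the approximation scheme. Section \ref{SecHolder} proves Theorem \ref{ThMain}, with the control of the drift given in Appendix \ref{AppDrift}. Theorem \ref{ThEx} is proved in Section \ref{SecEx} and Proposition \ref{PropUniq} in Appendix \ref{AppUniq}; neither is used for Theorem \ref{ThMain}.

\section{Viscosity Solutions and Maximum Principle}\label{SecVisc}

Extend $v$ by zero outside $[0,T]$. For $0<\eps\le1$, let $v_\eps$ be its mollification at scale $\eps$ in time and space, by a nonnegative, compactly supported kernel that is radial in space. This field is smooth, bounded together with its derivatives, and divergence free. By Minkowski's inequality its norm in \textbf{[MC]} is at most $\mu$. Consider
\begin{equation}\label{Visc}
\partial_t\theta^\eps-v_\eps\cdot\nabla\theta^\eps+\L\theta^\eps=\eps\Delta\theta^\eps,\qquad\theta^\eps(0,\cdot)=\theta_0 .
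\end{equation}
This is a heat equation with smooth lower order terms, and we use the following classical facts, which come from Duhamel's formula and the sign of $\L$ at a maximum. There is a unique bounded solution. It is smooth with bounded derivatives on $[\tau,T]\times\R^n$ for each $\tau>0$, and $|\theta^\eps|\le\|\theta_0\|_{L^\infty}$. If $\theta_0\in\mathcal C_0^\infty$, it is smooth up to $t=0$ and tends to $0$ as $|x|\to\infty$, uniformly in $t$.

For each test function $\varphi$, the maps $t\mapsto\int\theta^\eps(t)\varphi$ are Lipschitz uniformly in $\eps$. So every sequence $\eps\to0$ has a subsequence along which $\theta^\eps(t)$ converges weakly-$*$ in $L^\infty$ for every $t$. Since $v_\eps\to v$ in $L^1_{loc}$, the limit $\theta$ is a \emph{weak solution}: it is bounded, weakly-$*$ continuous in time, equal to $\theta_0$ at $t=0$, and satisfies \eqref{Eq} in the sense of distributions. These limits are the solutions considered in Theorems \ref{ThMain} and \ref{ThEx}. In \cite{CM} the datum is also truncated to a ball whose radius then tends to infinity. Our bounds involve only $\|\theta_0\|_{L^\infty}$, so they survive this further limit.

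\begin{Proposition}\label{PropUniq}
Assume \textbf{[ND]} and \textbf{[MC]} with $q\ge2$. Then \eqref{Eq} has exactly one weak solution in $L^2([0,T],H^{\alpha/2}_{loc})$, and every limit of the above scheme is equal to it.
\end{Proposition}

\section{H\"older Regularity}\label{SecHolder}

From now on, $c$ and $C$ are positive constants depending only on $n,\alpha,\delta,c_1,c_2$. \emph{They do not depend on $p$, $\gamma$ or $\mu$.} Constants denoted by $K$ may also depend on $p,\gamma,\mu,T$. No constant depends on $\eps$.

\begin{Proposition}[A priori estimate]\label{PropMain}
There is $C_*=C_*(n,\alpha,\delta,c_1,c_2)\ge n+2$ with the following property. Suppose that $0<\gamma<1$ and
\begin{equation}\label{Cond}
(1-\gamma)p\ge C_*(1+m\mu)^2,\qquad\text{where } m=2n+\gamma p .
\end{equation}
Let $v$ and $\theta$ be smooth with bounded derivatives on $[0,T]\times\R^n$. Assume that $v$ satisfies \textbf{[MC]} with norm at most $\mu$, that $|\theta|\le1$, and that $\partial_t\theta-v\cdot\nabla\theta+\L\theta=\eps\Delta\theta$ with $0\le\eps\le1$. Then
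\[
\|\theta(t,\cdot)\|_{\mathcal C^\gamma}\le K\,t^{-(\gamma+n/p)/\alpha}\qquad(0<t\le T).
\]
\end{Proposition}

\pf{Proof of Theorem \ref{ThMain}} In the first case, take $p=1+C_*(2n+1)^2(1+\mu)^2$ and $\gamma=1/p$. Then $m=2n+1$ and \eqref{Cond} holds; smaller exponents follow by inclusion of H\"older spaces. In the second case, take $p=4C_*/(1-\gamma)$. Then \eqref{Cond} holds as soon as $\mu\le1/m$, and $1/m\ge c(1-\gamma)$. In both cases, normalize $\|\theta_0\|_{L^\infty}=1$ and apply Proposition \ref{PropMain} to $\theta^\eps$, starting from time $T_0/2$. This gives \eqref{Holder} for $\theta^\eps$ uniformly in $\eps$. By the Arzel\`a--Ascoli theorem, the convergence of $\theta^\eps(t)$ is locally uniform for $t>0$, and the bound passes to the limit.\cqfd

It remains to prove Proposition \ref{PropMain}.

\subsection{The equation for the increments}

Fix $x_0\in\R^n$ and let $\rho(x)=(1+|x-x_0|^2)^{-(n+\delta)/2}$. Then
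\begin{equation}\label{Weight}
\rho(x)\le C\rho(y)\ \text{ for } |x-y|\le1,\qquad |\nabla\rho|+|\nabla^2\rho|+|\L\rho|\le C\rho .
\end{equation}
To check the bound on $\L\rho$, use Taylor's formula and the symmetry of $\pi$ when $|z|\le1$. When $|z|>1$, either $|z|\le|x-x_0|/2$ and then $\rho(x+z)\le C\rho(x)$, or else $\pi(z)\le C\rho(x)$. We also set
\[
Gf(x)=\int|f(x+z)-f(x)|^2\pi(z)\,dz,\qquad\E(f)=\int Gf\,\rho\,dx .
\]

Write $D_hf(x)=f(x+h)-f(x)$ and omit the time variable. The function $w(x,h)=D_h\theta(x)$ satisfies
\[
\partial_tw=v\cdot\nabla_xw+D_hv\cdot\nabla_hw-\L_xw+\eps\Delta_xw .
\]
Let $F=|w|^p$ and define
\[
\Phi(\xi,\eta)=|\eta|^p+(p-1)|\xi|^p-p|\xi|^{p-2}\xi\eta,\qquad
\Gamma(x,h)=\int\Phi\big(w(x,h),w(x+z,h)\big)\pi(z)\,dz .
\]
Since $p|\xi|^{p-2}\xi(\xi-\eta)=|\xi|^p-|\eta|^p+\Phi(\xi,\eta)$, we have $p|w|^{p-2}w\,\L_xw=\L_xF+\Gamma$. Also $p|w|^{p-2}w\,\Delta_xw\le\Delta_xF$. Therefore
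\begin{equation}\label{EqF}
\partial_tF+\Gamma\le v\cdot\nabla_xF+D_hv\cdot\nabla_hF-\L_xF+\eps\Delta_xF .
\end{equation}
The quantities to be compared are
\[
I(h)=\int F(x,h)\rho(x)\,dx,\qquad N=\int I(h)\frac{dh}{|h|^{m}},\qquad J=\int I(h)\frac{dh}{|h|^{m+\alpha}} .
\]
By smoothness, $F$ and all the terms of \eqref{EqF} are $O(\min(1,|h|^p))$. By \eqref{Cond}, $p>m+\alpha-n$. So $N$ and $J$ are finite, and the integrations by parts that follow produce no boundary terms.

Multiply \eqref{EqF} by $\rho(x)|h|^{-m}$ and integrate. Since $\mathrm{div}_x\,v=0$, $\mathrm{div}_h\,D_hv=0$ and $\L$ is symmetric, every operator on the right can be moved onto the weight. By \eqref{Weight} we obtain
\begin{equation}\label{Energy}
N'\le\iint\big(g_hF-\Gamma\big)\rho\,dx\,\frac{dh}{|h|^m},\qquad\text{where}\quad g_h=C(1+|v|)+m\frac{|D_hv|}{|h|}.
\end{equation}

\subsection{Dissipation and drift}

\begin{Lemma}\label{LemDiss}
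For $p\ge2$, $0<\gamma<1$ and $0<|h|\le\frac12$,
\begin{align}
\int\Gamma(x,h)\rho\,dx&\ge\E\big(|w(\cdot,h)|^{p/2}\big),\label{Diss1}\\
\int\Gamma(x,h)\rho\,dx&\ge|h|^{-\alpha}\big[c(1-\gamma)p\,I(h)-C\,2^{-\gamma p}I(2h)\big].\label{Diss2}
\end{align}
\end{Lemma}

\pf{Proof} Young's inequality gives $p|\xi|^{p-1}|\eta|\le(p-2)|\xi|^p+2|\xi\eta|^{p/2}$. Hence $\Phi(\xi,\eta)\ge(|\xi|^{p/2}-|\eta|^{p/2})^2$. This proves \eqref{Diss1}, a form of the Stroock--Varopoulos inequality, and shows that $\Gamma\ge0$ for every $h$.

Next, by Young's inequality again,
\[
\tfrac p2|\xi|^{p-1}|\eta+\eta'|=2^{\gamma-1}p\,|\xi|^{p-1}\,2^{-\gamma}|\eta+\eta'|\le2^{\gamma-1}(p-1)|\xi|^p+2^{-\gamma p}|\eta+\eta'|^p .
\]
As $(1-2^{\gamma-1})(p-1)\ge(1-\gamma)p/4$, it follows that
\begin{equation}\label{Pair}
\tfrac12\big[\Phi(\xi,\eta)+\Phi(\xi,\eta')\big]\ge\tfrac14(1-\gamma)p\,|\xi|^p-2^{-\gamma p}|\eta+\eta'|^p .
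\end{equation}
For $|z|<|h|$, we pair the jump $z$ with the jump $z+h$. That is, we take
\[
\xi=w(x,h),\quad\eta=w(x+z,h),\quad\eta'=w(x+z+h,h),\qquad\text{so that}\quad\eta+\eta'=w(x+z,2h).
\]
Both $\pi(z)$ and $\pi(z+h)$ are at least $c_1|2h|^{-n-\alpha}$, and $\Phi\ge0$. Averaging \eqref{Pair} over $|z|<|h|$ therefore gives
\[
\Gamma(x,h)\ge c|h|^{-\alpha}\Big[\tfrac14(1-\gamma)p\,F(x,h)-2^{-\gamma p}\av{F(\cdot,2h)}_{|h|}(x)\Big].
\]
Integrating against $\rho$ and using \eqref{Weight}, we get \eqref{Diss2}.\cqfd

\begin{Lemma}\label{LemDrift}
For $0<|h|\le\frac12$ and every bounded function $f$,
\[
\int g_hf^2\rho\,dx\le\tfrac12\E(f)+C(1+m\mu)^2|h|^{-\alpha}\int f^2\rho\,dx .
\]
For $|h|>\frac12$ we have $\int g_h\rho\,dx\le K$.
\end{Lemma}

When $\alpha<1$ this is immediate: then $M^{q,a}=\mathcal C^{1-\alpha}$, so $g_h\le C(1+m\mu)|h|^{-\alpha}$ pointwise for $|h|\le\frac12$. Appendix \ref{AppDrift} gives a proof for all $\alpha$.

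\subsection{End of the proof of Proposition \ref{PropMain}}

Since $F\le2^p$, $\Gamma\ge0$ and $m>n$, the region $|h|>\frac12$ contributes at most $K$ to \eqref{Energy} and to $J$. For $|h|\le\frac12$, apply Lemma \ref{LemDrift} to $f=|w(\cdot,h)|^{p/2}$. Use \eqref{Diss1} for one half of $\Gamma$ and \eqref{Diss2} for the other half. This yields
\[
N'\le\int_{|h|\le1/2}\Big\{\big[C(1+m\mu)^2-c(1-\gamma)p\big]I(h)+C\,2^{-\gamma p}I(2h)\Big\}\frac{dh}{|h|^{m+\alpha}}+K .
\]
The change of variable $h\mapsto2h$ gives
\[
2^{-\gamma p}\int_{\R^n}I(2h)\frac{dh}{|h|^{m+\alpha}}=2^{-\gamma p+m+\alpha-n}J=2^{n+\alpha}J ,
\]
where the last factor does not depend on $p$. Thus $N'\le[C(1+m\mu)^2-c(1-\gamma)p]J+K$. If $C_*$ is large enough, \eqref{Cond} implies
\begin{equation}\label{ODE}
N'+J\le K .
\end{equation}

Let $\kappa=1+(m-n)/\alpha$. Splitting the integral that defines $N$ at $|h|^\alpha=t/\kappa$, and using $I\le K$ on the outer part, we find $\frac\kappa tN\le J+Kt^{-\kappa}$. With \eqref{ODE} this gives $(t^\kappa N)'\le K$ on $(0,T]$, and hence
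\[
N(t)\le Kt^{1-\kappa}=Kt^{-(n+\gamma p)/\alpha}.
\]
For $r\le1$ we have $\rho\ge c$ on $B=B(x_0,r)$, so
\[
\frac1{|B|}\int_B|\theta-\av\theta_r(x_0)|^p\le\frac1{|B|^2}\int_B\int_B|\theta(x)-\theta(y)|^p\,dx\,dy\le Kr^{m-2n}N=Kr^{\gamma p}N .
\]
The constants do not depend on $x_0$. Campanato's theorem \cite{Ca} states that if the mean oscillation of a continuous function is at most $Ar^\gamma$ on all balls of radius $r\le1$, then its increments satisfy $|D_hf|\le C(n,\gamma)A|h|^\gamma$ for $|h|\le\frac12$. As $|\theta|\le1$, the proposition follows.\cqfd

\section{Loss of Regularity for Large Drifts}\label{SecEx}

\pf{Proof of Theorem \ref{ThEx}} Let $H=\{x_1>0\}$, and let $\tilde y$ be the reflection of $y$ across $\partial H$. If $f$ is smooth, bounded and odd in $x_1$, then for $x\in H$
\begin{equation}\label{Odd}
\L f(x)=\mathrm{v.p.}\int_H[f(x)-f(y)]\big[\pi(x-y)-\pi(x-\tilde y)\big]dy+2f(x)\int_H\pi(x-\tilde y)\,dy ,
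\end{equation}
and $\pi(x-y)>\pi(x-\tilde y)$ for $y\in H$.

\subsubsection*{1) The profiles}
Set $\Psi(x)=x_1x_2|x|^{-\alpha}$ and $V=(\partial_2\Psi,-\partial_1\Psi,0,\dots,0)$. This field is homogeneous of degree $1-\alpha$, and
\[
V(e_1)=e_1,\qquad\mathrm{Id}-\nabla V(e_1)=\mathrm{diag}(\alpha,2-\alpha,1,\dots,1).
\]
This matrix is positive definite. So there is $0<d\le\frac12$ such that $(y-V(y))\cdot(y-e_1)\ge0$ on the closed ball $Q=\overline{B(e_1,d)}$. Choose $b$ smooth and nonincreasing, equal to $1$ near $0$ and to $0$ on $[d,\infty)$, and put $\phi(y)=b(|y-e_1|)-b(|y+e_1|)$. Then, for some $C_0>0$,
\begin{equation}\label{Profile}
(y-V(y))\cdot\nabla\phi\le0\quad\text{and}\quad\L\phi\le C_0\phi\qquad\text{in } H .
\end{equation}
The first inequality follows from $b'\le0$. For the second, \eqref{Odd} shows that $\L\phi<0$ at every zero of $\phi$ in $H$. Thus $\{y\in H:\L\phi(y)\ge0\}$ is a compact subset of $Q$ on which $\phi>0$.

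\subsubsection*{2) The drift and the datum}
Let $\beta=\gamma/2$, $\lambda=C_0/\beta$ and $R=(1+\alpha\lambda T)^{1/\alpha}$. Take a radial function $0\le\chi\in\mathcal C_0^\infty$ equal to $1$ on $B(0,2R)$, and define
\[
v=\lambda\big(\partial_2(\chi\Psi),-\partial_1(\chi\Psi),0,\dots,0\big),\qquad\theta_0(x)=x_1\chi(x).
\]
The field $v$ is divergence free and compactly supported, with $|v|\lesssim|x|^{1-\alpha}$ and $|\nabla v|\lesssim|x|^{-\alpha}$. If $\alpha<1$, it follows that $v\in\mathcal C^{1-\alpha}$. If $\alpha\ge1$, it follows that $\int_{B(x,r)}|v|^q\lesssim r^a$ whenever $a>0$. In both cases \textbf{[MC]} holds. Since $v_1$ is odd in $x_1$ and the other components are even, the solutions $\theta^\eps$ of \eqref{Visc} are odd in $x_1$.

\subsubsection*{3) The barrier}
Fix $0<t\le T$ and $0<\sigma\le1$. For $0\le s\le t$, let
\[
r(s)=\big(\sigma^\alpha+\alpha\lambda(t-s)\big)^{1/\alpha},\qquad u(s,x)=k\,r(s)^\beta\phi\big(x/r(s)\big),\qquad k=\tfrac12r(0)^{1-\beta}.
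\]
Then $r'=-\lambda r^{1-\alpha}$ and $\sigma\le r\le R$. The support of $u$ lies in $\{\sigma/2\le|x|\le3R/2\}$, near which $v=\lambda V$ is smooth. In $H$ we have $u(0,\cdot)\le\theta_0$, because $x_1\ge r(0)/2$ on $r(0)Q$. With $y=x/r(s)$, the inequalities \eqref{Profile} give
\[
\partial_su-v\cdot\nabla u+\L u=k\,r^{\beta-\alpha}\big[-\lambda\beta\phi+\lambda(y-V(y))\cdot\nabla\phi+\L\phi\big]\le0\qquad\text{in } H .
\]
The odd function $U=u-\theta^\eps$ vanishes at infinity and satisfies, in $H$,
\[
\partial_sU-v_\eps\cdot\nabla U+\L U-\eps\Delta U\le E_\eps(s):=\|(v-v_\eps)\cdot\nabla u-\eps\Delta u\|_{L^\infty_x},
\]
where $\int_0^tE_\eps\to0$ as $\eps\to0$. At a positive maximum of $U(s,\cdot)$ over $H$, formula \eqref{Odd} gives $\L U\ge0$, and so $\partial_sU\le E_\eps(s)$. Therefore $U(t,\cdot)\le\int_0^tE_\eps$ in $H$.

By the proof of Theorem \ref{ThMain}, $\theta^\eps(t)\to\theta(t)$ locally uniformly. We conclude that
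\[
\theta(t,\sigma e_1)-\theta(t,0)\ge k\sigma^\beta\ge\tfrac12(\alpha\lambda t)^{(1-\beta)/\alpha}\sigma^\beta\qquad(0<\sigma\le1).
\]
Since $\beta<\gamma$, the function $\theta(t,\cdot)$ is not $\gamma$-H\"older at the origin.\cqfd

\appendix
\section{Controls on the Drift}\label{AppDrift}

\begin{Lemma}[Trace inequality]\label{LemTrace}
Let $0<r\le\frac12$, and let $g\ge0$ satisfy $\av g_s\le As^{-\alpha/2}$ on $\R^n$ for all $0<s\le r$. Then every bounded function $f$ satisfies
\[
\int gf^2\rho\,dx\le\tfrac12\E(f)+C(A^2+r^{-\alpha})\int f^2\rho\,dx .
\]
\end{Lemma}

\pf{Proof} For $s\le r$ and $u\ge0$, Fubini's theorem and \eqref{Weight} give $\int g\av u_s\rho\le CAs^{-\alpha/2}\int u\rho$. By Jensen's inequality, and because $\pi(z)\ge cs^{-n-\alpha}$ for $|z|\le2s$,
\[
\av f_s^2\le\av{f^2}_s,\qquad|\av f_{s/2}-\av f_s|^2\le Cs^\alpha\av{Gf}_s .
\]
Hence, for the norm $\|\cdot\|$ of $L^2(g\rho\,dx)$,
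\[
\|\av f_s\|^2\le CAs^{-\alpha/2}\int f^2\rho,\qquad\|\av f_{s/2}-\av f_s\|^2\le CAs^{\alpha/2}\E(f).
\]
Almost everywhere, $f=\av f_s+\sum_{j\ge0}(\av f_{2^{-j-1}s}-\av f_{2^{-j}s})$. Summing a geometric series, we get
\[
\|f\|^2\le CA\Big(s^{-\alpha/2}\int f^2\rho+s^{\alpha/2}\E(f)\Big).
\]
It remains to choose $s^{\alpha/2}=\min\{r^{\alpha/2},(2CA)^{-1}\}$.\cqfd

\pf{Proof of Lemma \ref{LemDrift}} By H\"older's inequality, \textbf{[MC]} implies
\begin{equation}\label{Mean}
\av{|v-\av v_r(x)|}_r(x)\le C\mu\,r^{1-\alpha}\quad(0<r\le1),\qquad\av{|v|}_1\le C\mu .
\end{equation}
The second bound and \eqref{Weight} give $\int|v(x+h)|\rho(x)\,dx\le C\mu$ for all $h$. This proves the assertion for $|h|>\frac12$.

Let $0<s\le r\le1$ and $r_j=2^{-j}r$. Comparing the means over the successive balls $B(x,r_j)$ and using $r_j^{1-\alpha}\le r^{1-\alpha/2}r_j^{-\alpha/2}$, we obtain
\begin{equation}\label{Chain}
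\av{|v-\av v_r(x)|}_s(x)\le C\mu\sum_{j:\ r_j\ge s}r_j^{1-\alpha}\le C\mu\,r^{1-\alpha/2}s^{-\alpha/2}.
\end{equation}
With $r=1$, this gives $\av{|v|}_s\le C\mu s^{-\alpha/2}$. Now take $r=|h|\le\frac12$. The balls $B(x,r)$ and $B(x+h,r)$ both lie in $B(x,2r)$, so $|\av v_r(x+h)-\av v_r(x)|\le C\mu r^{1-\alpha}$ by \eqref{Mean}. Together with \eqref{Chain} at the points $x$ and $x+h$, this gives $\av{|D_hv|}_s\le C\mu|h|^{1-\alpha/2}s^{-\alpha/2}$. Therefore
\[
\av{g_h}_s\le C(1+m\mu)|h|^{-\alpha/2}s^{-\alpha/2}\qquad(0<s\le|h|),
\]
and Lemma \ref{LemTrace} applies with $r=|h|$ and $A=C(1+m\mu)|h|^{-\alpha/2}$.\cqfd

\section{Uniqueness in the Energy Class}\label{AppUniq}

\pf{Proof of Proposition \ref{PropUniq}} Multiply \eqref{Visc} by $2\theta^\eps\rho$ and use $2f\L f=\L(f^2)+Gf$. This gives
\[
\frac d{dt}\int(\theta^\eps)^2\rho+\E(\theta^\eps)\le C\int(1+|v_\eps|)(\theta^\eps)^2\rho\le C(1+\mu)\|\theta_0\|_{L^\infty}^2 .
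\]
By lower semicontinuity, every limit has $\int_0^T\E(\theta)\,dt<\infty$, and so lies in $L^2([0,T],H^{\alpha/2}_{loc})$.

Now let $\theta$ be the difference of two weak solutions in this class. We use the commutator argument of \cite{CET}. Write $f^s=f*\omega_s$, where $\omega_s$ is a standard spatial mollifier supported in $B(0,s)$, $s<1$. Put $R^s=(v\theta)^s-v^s\theta^s$. For $0\le\varphi\in\mathcal C_0^\infty(\R^n)$, the mollified equation gives
\begin{equation}\label{Local}
\frac d{dt}\int(\theta^s)^2\varphi+\int\varphi\,G\theta^s=-\int(\theta^s)^2(v^s\cdot\nabla\varphi+\L\varphi)-2\int R^s\cdot(\varphi\nabla\theta^s+\theta^s\nabla\varphi).
\end{equation}
Let $O_s(x)^2$ be the mean of $|\theta(y)-\theta(y')|^2$ over $B(x,s)\times B(x,s)$. Then $|\nabla\theta^s|\le Cs^{-1}O_s$. Moreover
\[
R^s(x)=\int\omega_s(x-y)\big(v(y)-\av v_s(x)\big)\big(\theta(y)-\theta^s(x)\big)dy ,
\]
so $|R^s|\le C\mu s^{1-\alpha}O_s$ by the Cauchy--Schwarz inequality and $q\ge2$. If $B$ is a large enough ball, it follows that
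\[
\int_0^T\!\!\int\varphi|R^s||\nabla\theta^s|\le C\mu\|\varphi\|_{L^\infty}\int_0^T\!\!\iint_{y,y'\in B,\ |y-y'|<2s}\frac{|\theta(y)-\theta(y')|^2}{|y-y'|^{n+\alpha}}\ \xrightarrow[s\to0]{}\ 0 .
\]
Also $R^s\to0$ in $L^1_{loc}$. Integrating \eqref{Local} in time and using Fatou's lemma, we find
\[
\int\theta(t)^2\varphi+\int_0^t\!\!\int\varphi\,G\theta\le\int_0^t\!\!\int\theta^2\big(|v||\nabla\varphi|+|\L\varphi|\big).
\]
Take $\varphi=\rho\,\chi(\cdot/\ell)$, where $\chi$ is a cutoff equal to $1$ near the origin and $\ell\ge1$. The proof of \eqref{Weight} shows that $|\nabla\varphi|+|\L\varphi|\le C\rho$ uniformly in $\ell$. Let $\ell\to\infty$, and apply Lemma \ref{LemTrace} with $g=C(1+|v|)$ and $r=\frac12$. We obtain
\[
\int\theta(t)^2\rho+\int_0^t\E(\theta)\le C\int_0^t\!\!\int(1+|v|)\theta^2\rho\le\frac12\int_0^t\E(\theta)+K\int_0^t\!\!\int\theta^2\rho .
\]
The middle term is finite, hence so is $\int_0^t\E(\theta)$. Gronwall's lemma now gives $\theta=0$.\cqfd

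\end{document}
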